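\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\TCoh}{TCoh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}^{+}(2,\mathbb{R})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
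\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ot}{\mathcal{O}}

\title[Stability conditions on holomorphic triples by restriction]{Stability conditions on holomorphic triples over curves:\\ a short proof by restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer that the stability conditions on the derived category of holomorphic triples over a curve form a connected complex manifold of dimension four. The proof is unconditional, is the same in every positive genus, and shows that the manifold is contractible.
\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------
\section{Introduction}

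Holomorphic triples go back to Garc\'ia-Prada \cite{GP} and to Bradlow and Garc\'ia-Prada \cite{BG}. A triple on a smooth complex projective curve $C$ is a morphism $E_1\to E_2$ of coherent sheaves. Triples form an abelian category $\TCoh(C)$, and we put $\T_C\coloneqq D^b(\TCoh(C))$. Throughout, $C$ has genus $g\geq 1$.

Bridgeland \cite{Br07} attached to a triangulated category a complex manifold of stability conditions. For $D^b(C)$ it is a copy of $\GL$ \cite{Br07,Ma}. Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer \cite[Theorem 1.1]{MRR} proved that $\Stab(\T_C)$ is connected of dimension four if $g=1$, and also if $g>1$ provided that a certain family of pre-stability conditions has the support property. That hypothesis has since been verified by Bunnett and Rinc\'on-Hidalgo \cite[Appendix A]{BR}. These two papers together give the only earlier proof that we know. It constructs hearts by Collins--Polishchuk gluing \cite{CP} and by tilting, shows that these account for all stability conditions, proves the support property case by case with several quadratic forms, and reaches irrational parameters by a wall and chamber argument.

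We keep the starting point of \cite{MRR}, namely the three copies of $D^b(C)$ in $\T_C$,
\[
\cC_1=\{X\to 0\},\qquad \cC_2=\{0\to X\},\qquad \cC_3=\{X\xrightarrow{\id}X\},
\]
which are permuted cyclically by an autoequivalence. However, we \emph{restrict} stability conditions to these subcategories instead of building stability conditions out of them. There are three steps.

First we show that, for any pre-stability condition, at least two of the $\cC_n$ are closed under taking Harder--Narasimhan factors. Each of them then carries an element $(T_n,f_n)$ of $\GL$, where $f_n\colon\R\to\R$ records how the usual phases of sheaves are relabelled. Let $U_n$ be the set where $f_n$ and $f_{n+1}$ are defined and $f_n<f_{n+1}$ (Definition \ref{def:U}). The sets $U_1,U_2,U_3$ contain all pre-stability conditions (Theorem \ref{thm:cover}).

Next, on $U_1$ adjunction bounds the phases of the two components of a semistable object. Plane geometry turns these bounds into the support property, with a constant that depends only on $(T_1,f_1)$ and $(T_2,f_2)$ and is locally uniform in them (Proposition \ref{prop:support}).

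Because of this uniformity, Bridgeland's deformation theorem shows that all fibres of the restriction map $U_1\to\{f_1<f_2\}\subset\GL^2$ have the same cardinality. One fibre consists of ordinary slope stability alone, so the map is a homeomorphism. Slope stability is thus the only stability condition that has to be constructed by hand, and no hearts are glued, tilted or classified.

To state the result, let $S_{ij}\subseteq\Stab(\T_C)$ be, as in \cite{MRR}, the set where the copies of $\Ot_C$ and of all skyscraper sheaves in $\cC_i$ and in $\cC_j$ are stable.

\begin{theorem}[Theorem \ref{thm:main}]
For every curve $C$ of genus $g\geq 1$, the space
\[
\Stab(\T_C)=S_{12}\cup S_{23}\cup S_{31}
\]
is a nonempty connected complex manifold of dimension $4$. Moreover, it is contractible, and every locally finite numerical pre-stability condition on $\T_C$ has the support property.
\end{theorem}

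We quote two theorems on stability conditions, the deformation theorem and the description of $\Stab(D^b(C))$. Both are also used in \cite{MRR}. We use no result of \cite{MRR} or \cite{BR}, but several ideas are borrowed. Lemma \ref{lem:GKR} is a variant of the first lemma of \cite[Section 4]{MRR}, with a shorter proof; its mechanism, Serre duality combined with a holomorphic one-form, is that of Gorodentsev, Kuleshov and Rudakov \cite[Lemma 7.2]{GKR}. The principle that two of the three embeddings behave well is proved for line bundles and skyscraper sheaves in \cite[Section 4]{MRR}, and coordinates in $\GL^2$ appear in \cite[Section 6]{MRR}. The picture of three regions around a central one is familiar from the $A_2$ quiver, see \cite{BQS}. Among recent work, Evangelatos and Haiden \cite{EH} deduce the support property for glued hearts from a phase gap, which is close in spirit to Proposition \ref{prop:support}, and Dutta and Vilches \cite{DV} use gluing to prove contractibility for ruled surfaces over $C$. The question of the homotopy type of the stability space of a category of morphisms was raised by Kawatani \cite{Ka}.

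Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:TC} concerns the category $\T_C$ alone. The three steps above occupy Sections \ref{sec:restr}, \ref{sec:support} and \ref{sec:top}.

%------------------------------------------------
\section{Preliminaries}\label{sec:prelim}

\subsection{Review of stability conditions}

Let $\D$ be $D^b(C)$ or $\T_C$, let $\N(\D)$ be its numerical Grothendieck group, and fix a norm on $\N(\D)\otimes\R$. A \emph{pre-stability condition} $\sigma=(Z,\Pd)$ consists of a homomorphism $Z\colon\N(\D)\to\Co$ and a slicing $\Pd$ such that $Z(E)\in\R_{>0}e^{i\pi\phi}$ for $0\neq E\in\Pd(\phi)$. As in \cite[Section 4]{MRR}, the slicing is always assumed to be locally finite in the sense of \cite{Br07}. We call $\sigma$ a \emph{stability condition} if it has the \emph{support property}: there is a \emph{support constant} $c>0$ with $|Z(E)|\geq c\|E\|$ for all semistable $E$. This inequality implies local finiteness, and it is equivalent to the formulation by quadratic forms \cite[Appendix A]{BMS}.

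We write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phase of a Harder--Narasimhan (HN) factor of $E\neq0$. For an interval $I$, the objects whose HN factors have phases in $I$ form an extension-closed subcategory $\Pd(I)$. We constantly use the implication
\[
\Hom(E,F)\neq 0\quad\Longrightarrow\quad\phi^-(E)\leq\phi^+(F).
\]
Cutting the HN filtration at $\phi\in\R$ gives a triangle $\tau_{>\phi}E\to E\to\tau_{\leq\phi}E$ with $\Hom(\tau_{>\phi}E,\tau_{\leq\phi}E)=0$. The set $\Stab(\D)$ of stability conditions is topologised by the operator norm on central charges together with the generalised metric $d(\Pd,\Pd')=\sup_{E\neq0,\,\pm}|\phi^\pm_{\Pd}(E)-\phi^\pm_{\Pd'}(E)|$.

\begin{theorem}[{\cite[Theorem 7.1, Lemma 6.4]{Br07}; see also \cite[Appendix B]{BM}}]\label{thm:deform}
The map $\Stab(\D)\to\Hom(\N(\D),\Co)$, $(Z,\Pd)\mapsto Z$, is a local homeomorphism. If $(Z,\Pd)$ has support constant $c$, if $0<\epsilon<\frac18$ and if $\|Z'-Z\|<c\sin(\pi\epsilon)$, then there is exactly one stability condition $(Z',\Pd')$ with $d(\Pd,\Pd')<\epsilon$.
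\end{theorem}

\subsection{Stability conditions on curves of positive genus}

Every object of $D^b(C)$ is a sum of shifts of sheaves. If $x$ lies in the support of a sheaf $X$, then $\Hom(X,\Co(x))$ and its Serre dual $\Hom(\Co(x),X[1])$ are nonzero. Since $g\geq1$, the canonical bundle $\omega_C$ is globally generated.

Let $(Z_\mu,\Pd_\mu)$ be slope stability, with $Z_\mu=-\deg+i\rk$ and $\Pd_\mu(0,1]=\Coh(C)$. The phases $t$ with $\Pd_\mu(t)\neq0$ are dense in $\R$, because every rational number is the slope of a semistable bundle. (Push a line bundle forward along a connected cyclic \'etale cover. The result is semistable, since its pull-back is a sum of line bundles of equal degree.)

An element of $\GL\cong\R^4$ is a pair $(T,f)$, where $T$ is an orientation-preserving $\R$-linear automorphism of $\Co$ and $f$ is an increasing homeomorphism of $\R$ with $f(t+1)=f(t)+1$ and $Te^{i\pi t}\in\R_{>0}e^{i\pi f(t)}$. The map $T$ determines $f$ up to adding an even integer. For two such pairs, $f'-f$ has period one, and
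\begin{equation}\label{eq:osc}
\max(f'-f)-\min(f'-f)<1,
\end{equation}
because $f'(s)-f(s)<f'(t)+1-f(t)$ whenever $t\leq s<t+1$.

\begin{theorem}[{\cite[Theorem 9.1]{Br07}, \cite[Theorem 2.7]{Ma}}]\label{thm:curve}
For every pre-stability condition $(Z,\Pd)$ on $D^b(C)$ there is a unique $(T,f)\in\GL$ such that $Z=T\circ Z_\mu$ and $\Pd(f(t))=\Pd_\mu(t)$ for all $t$.
\end{theorem}

%------------------------------------------------
\section{The triangulated category \texorpdfstring{$\T_C$}{TC}}\label{sec:TC}

\subsection{The three embeddings}

An object $E$ of $\T_C$ is a chain map $\varphi_E\colon E_1\to E_2$ of bounded complexes of coherent sheaves. Put $K_E=\Cone(\varphi_E)[-1]$. Rotating the triangle $K_E\to E_1\to E_2\to\Cone(\varphi_E)$ defines exact functors
\[
R(E)=\bigl(E_2\to\Cone(\varphi_E)\bigr),\qquad R^{-1}(E)=\bigl(K_E\to E_1\bigr)
\]
on $\T_C$. They are quasi-inverse to each other, by the usual natural quasi-isomorphisms $\Cone(K_E\to E_1)\to E_2$ and $E_1\to\Cone(E_2\to\Cone(\varphi_E))[-1]$. (Up to tensoring with $\omega_C[1]$, the functor $R$ is the Serre functor \cite{MRR,Ka}. We do not need this.)

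For $X\in D^b(C)$ let $i_*X=(X\to0)$, $j_*X=(0\to X)$ and $l_*X=(X\xrightarrow{\id}X)$. Then $Rj_*\cong l_*$, $Rl_*\cong i_*$ and $Ri_*\cong j_*[1]$. So the functors $e_n\coloneqq R^nl_*$, for $n\in\Z$, satisfy
\[
e_{-1}\cong j_*,\qquad e_0=l_*,\qquad e_1\cong i_*,\qquad e_{n+3}\cong e_n[1].
\]
The essential image $\cC_n$ of $e_n$ depends only on $n$ modulo $3$ and is the subcategory named in the introduction. We have adjunctions
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom(j_*X,E)&=\Hom(X,E_2), &\qquad \Hom(E,l_*X)&=\Hom(E_2,X),\\
\Hom(l_*X,E)&=\Hom(X,E_1), & \Hom(E,i_*X)&=\Hom(E_1,X),\\
\Hom(i_*X,E)&=\Hom(X,K_E), & \Hom(E,j_*X)&=\Hom(K_E[1],X).
\end{aligned}
\end{equation}
The first four come from adjoint pairs of exact functors between abelian categories, and the last two follow by applying $R$. In particular
\begin{equation}\label{eq:hom}
\Hom(e_nX,e_nY)=\Hom(X,Y)=\Hom(e_nX,e_{n+1}Y).
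\end{equation}
Every $E$ sits in a triangle $j_*E_2\to E\to i_*E_1$. Taking $E=l_*X$ and applying $R^n$, we get triangles
\begin{equation}\label{eq:tri}
e_{n-1}X\to e_nX\to e_{n+1}X.
\end{equation}
The same triangle gives $\chi(E,F)=\chi(E_1,F_1)-\chi(E_1,F_2)+\chi(E_2,F_2)$. Hence the ranks and degrees of $E_1$ and $E_2$ identify $\N(\T_C)$ with $\Z^4$.

\subsection{A lemma of Gorodentsev--Kuleshov--Rudakov type}

\begin{lemma}\label{lem:GKR}
Let $X$ be a sheaf and let $A\to l_*X\to B\xrightarrow{\delta}A[1]$ be a triangle with $\Hom(A,B)=0$. Then $A,B\in\TCoh(C)$.
\end{lemma}

\begin{proof}
For $E\in\T_C$ put $h^m(E)=H^0((R^mE)_1)$ and $\partial^m_E=H^0(\varphi_{R^mE})\colon h^m(E)\to h^{m+1}(E)$. This is the long exact cohomology sequence of $E_1\to E_2\to\Cone(\varphi_E)$. It is functorial in $E$, and
\[
h^{3k}(E)\cong H^k(E_1),\qquad h^{3k+1}(E)\cong H^k(E_2),\qquad h^{m+3}(E)\cong h^m(E[1]).
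\]
We claim that, for any $A,B$ with $\Hom(A,B)=0$ and any $\delta\colon B\to A[1]$, the map
\begin{equation}\label{eq:diag}
\partial^m_{A[1]}\circ h^m(\delta)=h^{m+1}(\delta)\circ\partial^m_B
\end{equation}
is zero for all $m$. After applying $R^m$ we may take $m=0$. For every $u\colon A_2\to B_1$, the composite $A\to l_*A_2\to l_*B_1\to B$ is zero, and so is its first component $u\circ\varphi_A$. Thus $\varphi_A$ induces the zero map $\Hom(A_2,B_1)\to\Hom(A_1,B_1)$. By Serre duality on $C$, it also induces the zero map
\[
\Hom(B_1,A_1[1]\otimes\omega_C)\to\Hom(B_1,A_2[1]\otimes\omega_C).
\]
Evaluate this on $\delta_1\otimes\alpha$, where $\alpha\in H^0(C,\omega_C)$, and pass to cohomology sheaves. We get $(\partial^0_{A[1]}\circ h^0(\delta))\otimes\alpha=0$ for every $\alpha$. The claim follows, since $\omega_C$ is globally generated.

Now $h^m(l_*X)=0$ for $m\neq0,1$. Hence $h^m(\delta)$ is injective for $m\neq0,1$ and surjective for $m\neq-3,-2$. As \eqref{eq:diag} vanishes, $\partial^m_B=0$ for $m\neq-1,0$, and $\partial^m_{A[1]}=0$ for $m\neq-3,-2$. By exactness, $h^m(B)=0$ unless $m\in\{-1,0,1\}$, and $h^m(A)=0$ unless $m\in\{0,1,2\}$. So $A_1,A_2,B_1,B_2$ have cohomology only in degree $0$.
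\end{proof}

%------------------------------------------------
\section{Restricting pre-stability conditions}\label{sec:restr}

Fix a pre-stability condition $\sigma=(Z,\Pd)$ on $\T_C$. Since $R$ acts on pre-stability conditions, we may shift all indices $n$ by the same integer in any proof below. The heart $\HH_n\coloneqq R^n(\TCoh(C))$ contains the images of all sheaves under $e_{n-1}$, $e_n$ and $e_{n+1}$. By Lemma \ref{lem:GKR},
\begin{equation}\label{eq:trunc}
\tau_{>\phi}(e_nX),\ \tau_{\leq\phi}(e_nX)\in\HH_n\qquad\text{for every sheaf $X$ and every $\phi\in\R$.}
\end{equation}

\subsection{Obstructions to restricting}

\begin{definition}
We say that $\sigma$ \emph{restricts to $\cC_n$} if the HN factors of all objects of $\cC_n$ lie in $\cC_n$. We denote by $\Sigma_n$ the class of nonzero sheaves $M$ with
\[
\phi^-(e_{n-1}M)>\phi^+(e_{n+1}M).
\]
Both notions depend only on $n$ modulo $3$.
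\end{definition}

\begin{proposition}\label{prop:obstruction}
If $\Sigma_n$ is empty, then $\sigma$ restricts to $\cC_n$.
\end{proposition}

\begin{proof}
Take $n=0$ and suppose that $\sigma$ does not restrict to $\cC_0$. Then there are a sheaf $X$ and $\phi\in\R$ with $A\coloneqq\tau_{>\phi}(l_*X)\notin\cC_0$. By \eqref{eq:trunc}, $A$ is a subtriple of $l_*X$ with quotient $B\coloneqq\tau_{\leq\phi}(l_*X)$. So $A_1\subseteq A_2\subseteq X$, the sheaf $M=A_2/A_1$ is nonzero, and we have exact sequences of triples
\[
0\to e_0A_1\to A\to e_{-1}M\to0,\qquad 0\to e_1M\to B\to e_0B_2\to0.
\]
Let $G=\tau_{\leq\phi}(e_{-1}M)$. Then $\Hom(A,G)=0$ by comparing phases, and $\Hom(e_0A_1[1],G)=0$ because $e_0A_1$ and $G$ lie in $\HH_{-1}$. Hence $\Hom(e_{-1}M,G)=0$, which forces $G=0$. Likewise let $F=\tau_{>\phi}(e_1M)$. Then $\Hom(F,B)=0$, and $\Hom(F,e_0B_2[-1])=0$ because $F$ and $e_0B_2$ lie in $\HH_1$. Hence $F=0$. We conclude that $\phi^-(e_{-1}M)>\phi\geq\phi^+(e_1M)$, so $M\in\Sigma_0$.
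\end{proof}

To compare the classes $\Sigma_n$ we use skyscraper sheaves. We abbreviate $e_n\Co(x)$ to $e_n(x)$.

\begin{lemma}\label{lem:points}
Let $n\in\Z$.
\begin{enumerate}
\item For every sheaf $X\neq0$ there are $x,y\in\Supp X$ such that $\phi^+(e_nX)\leq\phi^+(e_n(x))$ and $\phi^-(e_nX)\geq\phi^-(e_n(y))-1$.
\item For all $x,y\in C$ we have $\phi^+(e_n(y))\leq\phi^+(e_n(x))+1$. Those $e_n(x)$ which are semistable, if there are any, have a common phase $a_n$.
\item Let $M\in\Sigma_n$ and $m=n\pm1$. Then $e_m(x)$ is semistable for every $x\in\Supp M$, and $e_mM\in\Pd[a_m-1,a_m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $n=0$.

(1) By \eqref{eq:trunc}, the first HN factor $A$ of $l_*X$ is a subtriple and the last one $B$ is a quotient triple. So $A_2$ is a nonzero subsheaf of $X$ and $B_1$ is a nonzero quotient of $X$. By \eqref{eq:adj}, we have $\Hom(A,e_0(x))\neq0$ for $x\in\Supp A_2$, and $\Hom(e_0(y),B[1])\neq0$ for $y\in\Supp B_1$.

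(2) If $X$ is a line bundle, then $\Supp A_2=C$, so every $x$ works in (1). The triangle $\Ot_C\to\Co(y)\to\Ot_C(-y)[1]$ now gives the inequality. The second assertion follows, because the phases of semistable objects of the same numerical class differ by an even integer.

(3) Let $x\in\Supp M$ and $k\in\{-1,0\}$. By \eqref{eq:hom} there are nonzero maps $e_{-1}M\to e_k(x)$ and $e_{k+1}(x)\to e_1M[1]$. Therefore
\[
\phi^-(e_{k-2}(x))=\phi^-(e_{k+1}(x))-1\leq\phi^+(e_1M)<\phi^-(e_{-1}M)\leq\phi^+(e_k(x)).
\]
So $\Co(x)$ lies neither in $\Sigma_{-2}=\Sigma_1$ nor in $\Sigma_{-1}$. The only proper nonzero subtriple of $l_*\Co(x)$ is $j_*\Co(x)$. Hence, if $e_m(x)$ were not semistable, \eqref{eq:trunc} would force its HN filtration to be \eqref{eq:tri}, and $\Co(x)$ would lie in $\Sigma_m$. Thus $e_m(x)$ is semistable for $m=\pm1$. The last assertion follows from (1).
\end{proof}

\begin{proposition}\label{prop:two}
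At most one of $\Sigma_1,\Sigma_2,\Sigma_3$ is nonempty. Hence $\sigma$ restricts to at least two of $\cC_1,\cC_2,\cC_3$.
\end{proposition}

\begin{proof}
Otherwise, after shifting indices, there are $M\in\Sigma_1$ and $N\in\Sigma_2$. By Lemma \ref{lem:points}(3), the phases $a_0,a_1,a_2$ and $a_3=a_0+1$ are defined, and
\begin{equation}\label{eq:chains}
\begin{gathered}
a_2-1\leq\phi^-(e_2M)\leq\phi^+(e_2M)<\phi^-(e_0M)\leq\phi^+(e_0M)\leq a_0,\\
a_0\leq\phi^-(e_3N)\leq\phi^+(e_3N)<\phi^-(e_1N)\leq\phi^+(e_1N)\leq a_1.
\end{gathered}
\end{equation}

Suppose that $M$ and $N$ have disjoint supports. Then both are torsion sheaves, so each of the four objects in \eqref{eq:chains} is semistable of the corresponding phase $a_m$. Hence $a_2<a_0$ and $a_0+1<a_1$. For $x\in\Supp M$ the triangle \eqref{eq:tri} gives $\phi^+(e_1(x))\leq a_0$, while $\phi^+(e_1(y))=a_1>a_0+1$ for $y\in\Supp N$. This contradicts Lemma \ref{lem:points}(2).

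So the supports share a point $x$. All $e_m(x)$ are then semistable, and $\Hom(e_1(x),e_2(x))\neq0$ gives $a_1\leq a_2$. Thus $a_0<a_1\leq a_2<a_0+1$. Now \eqref{eq:chains} and \eqref{eq:tri} show that
\[
e_0M,\ e_0N[1]\in\Pd(a_1-1,a_1),\qquad e_1M,\ e_1N[-1]\in\Pd[a_0-1,a_0].
\]
Put $z_m=Z(e_m(x))\in\R_{>0}e^{i\pi a_m}$, and define a linear form on $\N(D^b(C))$ by
\[
\ell(X)=\operatorname{Im}\bigl(\bar z_1Z(e_0X)\bigr)+\operatorname{Im}\bigl(\bar z_0Z(e_1X)\bigr).
\]
The inclusions above give $\ell(M)<0<\ell(N)$. But $\ell(\Co(x))=\operatorname{Im}(\bar z_1z_0+\bar z_0z_1)=0$. So $\ell$ is a multiple of the rank, and it cannot take both signs on sheaves.
\end{proof}

\subsection{The sets \texorpdfstring{$U_1$, $U_2$ and $U_3$}{U1, U2 and U3}}

If $\sigma$ restricts to $\cC_n$, then $(Z\circ e_n,e_n^{-1}\Pd)$ is a pre-stability condition on $D^b(C)$; local finiteness is inherited because $e_n$ is exact and fully faithful. By Theorem \ref{thm:curve} there is a unique $(T_n,f_n)\in\GL$ with
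\[
Z(e_nX)=T_nZ_\mu(X),\qquad\phi^\pm(e_nX)=f_n(\phi^\pm_\mu(X))\qquad\text{for all }0\neq X\in D^b(C).
\]
Note that $(T_{n+3},f_{n+3})=(-T_n,f_n+1)$. Inequalities between functions are always meant to hold at every point of $\R$.

\begin{definition}\label{def:U}
Let $U_n$ be the set of pre-stability conditions on $\T_C$ which restrict to $\cC_n$ and to $\cC_{n+1}$ and satisfy $f_n<f_{n+1}$.
\end{definition}

\begin{lemma}\label{lem:third}
If $\sigma$ restricts to $\cC_n$ and $\cC_{n+1}$, then $f_n\leq f_{n+1}$. If in addition $f_{n+1}\leq f_n+1$, then $\sigma$ also restricts to $\cC_{n+2}$.
\end{lemma}

\begin{proof}
For $0\neq X\in\Pd_\mu(t)$ we have $\Hom(e_nX,e_{n+1}X)\neq0$, so $f_n(t)\leq f_{n+1}(t)$. Such $t$ are dense. If $f_{n+1}\leq f_n+1=f_{n+3}$, then $\phi^-(e_{n+1}M)\leq\phi^+(e_{n+3}M)$ for all sheaves $M\neq0$. So $\Sigma_{n+2}$ is empty, and Proposition \ref{prop:obstruction} applies.
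\end{proof}

\begin{theorem}\label{thm:cover}
Every pre-stability condition on $\T_C$ lies in $U_1\cup U_2\cup U_3$. Moreover,
\[
U_1\cap U_2=U_2\cap U_3=U_3\cap U_1=\{\sigma\in U_1\mid f_2<f_1+1\}.
\]
\end{theorem}

\begin{proof}
Suppose first that $\sigma$ restricts to all three subcategories. The functions $\theta_n=f_{n+1}-f_n$ are nonnegative, and $\theta_1+\theta_2+\theta_3=1$. By \eqref{eq:tri} we have $T_2=T_1+T_3$. So if some $\theta_n(t)$ is zero, then the three vectors $T_me^{i\pi t}$ lie on a real line, and $(\theta_1(t),\theta_2(t),\theta_3(t))$ is a permutation of $(1,0,0)$. In that case the function taking the value $1$ is positive everywhere by \eqref{eq:osc}, and $\sigma$ lies in exactly one $U_n$. If no $\theta_n$ has a zero, then $\sigma$ lies in all three $U_n$. This second case occurs precisely when $0<\theta_1<1$.

An element of any of the four sets in the statement restricts to all three subcategories (for the last set, by Lemma \ref{lem:third}). So the four sets are equal.

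Finally let $\sigma$ be arbitrary. By Proposition \ref{prop:two} we may assume that it restricts to $\cC_1$ and $\cC_2$. If $\sigma\notin U_1$, then $\min(f_2-f_1)=0$, so $f_2<f_1+1$ by \eqref{eq:osc}. By Lemma \ref{lem:third}, the first paragraph applies to $\sigma$.
\end{proof}

%------------------------------------------------
\section{Support property for \texorpdfstring{$\T_C$}{TC}}\label{sec:support}

Let $\sigma=(Z,\Pd)\in U_1$. The pair attached to $i_*$ is $(T_1,f_1)$, and the pair attached to $j_*$ is $(T_{-1},f_{-1})=(-T_2,f_2-1)$.

\begin{lemma}\label{lem:bounds}
Let $E\in\Pd(\phi)$, and define $s,t\in\R$ by $f_1(s)=f_{-1}(t)=\phi$. Then $t<s+1$, and
\[
E_1\in\Pd_\mu[s,\max(s,t)],\qquad E_2\in\Pd_\mu[\min(s,t),t],\qquad K_E\in\Pd_\mu[t-1,s].
\]
\end{lemma}

\begin{proof}
We have $f_1(t)<f_2(t)=\phi+1=f_1(s+1)$, so $t<s+1$. For $X\in\Pd_\mu(r)$, the objects $i_*X$ and $j_*X$ are semistable of phases $f_1(r)$ and $f_{-1}(r)$. So \eqref{eq:adj} gives
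\begin{align*}
\Hom(E_1,X)&=0\ \text{ if } r<s, & \Hom(X,K_E)&=0\ \text{ if } r>s,\\
\Hom(K_E[1],X)&=0\ \text{ if } r<t, & \Hom(X,E_2)&=0\ \text{ if } r>t.
\end{align*}
This proves the assertion on $K_E$, the lower bound for $E_1$ and the upper bound for $E_2$. The remaining two bounds follow from the triangle $K_E\to E_1\to E_2\to K_E[1]$.
\end{proof}

\begin{corollary}\label{cor:stable}
If $X$ is a stable bundle or a skyscraper sheaf $\Co(x)$, then $i_*X$ and $j_*X$ are $\sigma$-stable. Hence $U_1\subseteq S_{12}$ once the support property is known.
\end{corollary}

\begin{proof}
The object $i_*X$ lies in some $\Pd(\phi)$. Let $0\to A\to i_*X\to B\to0$ be exact in $\Pd(\phi)$. By Lemma \ref{lem:bounds}, $A_2$ and $B_2$ lie in $\Pd_\mu(I)$ for one interval $I$ of length less than $1$. Since $Z_\mu(A_2)+Z_\mu(B_2)=0$, both are zero. So the sequence comes from an exact sequence in $\Pd_\mu(s)$, where $X$ is simple. For $j_*X$, argue in the same way with $A_1$ and $B_1$.
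\end{proof}

\begin{proposition}\label{prop:support}
Let $0<\eta\leq1$ satisfy $f_2-f_1\geq\eta$. Then every $\sigma$-semistable object $E$ satisfies
\[
|Z(E)|\ \geq\ \sin(\pi\eta/2)\,\bigl(|T_1Z_\mu(E_1)|+|T_2Z_\mu(E_2)|\bigr).
\]
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{lem:bounds}. Put $v_k=Z_\mu(E_k)$ and $\rho=\R_{\geq0}e^{i\pi\phi}$, so that $Z(E)=T_1v_1+T_{-1}v_2\in\rho$. If $t\leq s$, both summands lie on $\rho$ and the inequality is clear.

Let $s<t<s+1$, and consider the real basis $p=e^{i\pi s}$, $q=e^{i\pi t}$ of $\Co$. By Lemma \ref{lem:bounds}, $v_1$ and $v_2$ are nonnegative combinations of $p$ and $q$, and $v_1-v_2=Z_\mu(K_E)=ap-bq$ with $a,b\geq0$. The vector
\[
w\coloneqq v_1-ap=v_2-bq
\]
has the $p$-coordinate of $v_2$ and the $q$-coordinate of $v_1$. So $w=|w|e^{i\pi r}$ with $s\leq r\leq t$. Now
\[
Z(E)=aT_1p+bT_{-1}q+(T_1w+T_{-1}w).
\]
The first two terms lie on $\rho$, so the third lies on the line spanned by $\rho$. Since
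\[
f_{-1}(r)\leq\phi\leq f_1(r)\leq f_{-1}(r)+1-\eta,
\]
the ray $\rho$ and the vectors $T_{\pm1}w$ lie in a sector of angle $\pi(1-\eta)<\pi$. The third term lies in this sector as well, hence on $\rho$. Projecting onto the bisector of the sector shows that its length is at least $\sin(\pi\eta/2)(|T_1w|+|T_{-1}w|)$. As all three terms lie on $\rho$, their lengths add:
\[
|Z(E)|\geq\sin(\pi\eta/2)\bigl(|aT_1p|+|T_1w|+|bT_{-1}q|+|T_{-1}w|\bigr).
\]
The triangle inequality finishes the proof.
\end{proof}

\begin{corollary}\label{cor:support}
Every pre-stability condition on $\T_C$ has the support property.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:cover} and the action of $R$, we may assume that it lies in $U_1$. The function $f_2-f_1$ is positive, continuous and periodic, so $\eta$ exists. The right-hand side in Proposition \ref{prop:support} is a norm on $\N(\T_C)\otimes\R$.
\end{proof}

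%------------------------------------------------
\section{Topological description of \texorpdfstring{$\Stab(\T_C)$}{Stab(TC)}}\label{sec:top}

We now know that $\Stab(\T_C)=U_1\cup U_2\cup U_3$. It remains to study the restriction map
\[
\res\colon U_1\to\Omega\coloneqq\bigl\{((T_1,f_1),(T_2,f_2))\in\GL^2\bigm| f_1<f_2\bigr\}.
\]
Let $\Omega'\subset\Omega$ be the subset where $f_2<f_1+1$.

\begin{lemma}\label{lem:omega}
The sets $\Omega$ and $\Omega'$ are open in $\GL^2$ and homeomorphic to $\R^8$.
\end{lemma}

\begin{proof}
Let $\theta\in\R$ act on $\GL^2$ by replacing $(T_2,f_2)$ with $(e^{i\pi\theta}T_2,f_2+\theta)$. This adds $\theta$ to the continuous function $\min(f_2-f_1)$. If $Y$ is the zero set of that function, the action identifies $Y\times\R$ with $\GL^2\cong\R^8$. In these coordinates $\Omega$ is given by $\theta>0$, and $\Omega'$ by $0<\theta<1-m(y)$, where $m=\max(f_2-f_1)$. The function $m$ is continuous, and $m<1$ on $Y$ by \eqref{eq:osc}. So both sets are open and homeomorphic to $Y\times\R$.
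\end{proof}

\begin{lemma}\label{lem:base}
The fibre of $\res$ over the point $T_1=\id$, $f_1(t)=t$, $T_2=-\id$, $f_2(t)=t+1$ has exactly one element.
\end{lemma}

\begin{proof}
An element of this fibre has central charge $Z(E)=Z_\mu(E_1)+Z_\mu(E_2)$. Its heart $\Pd(0,1]$ contains $i_*\Coh(C)$ and $j_*\Coh(C)$, so it contains, and therefore equals, the heart $\TCoh(C)$. This proves uniqueness.

Conversely, this $Z$ is a stability function on $\TCoh(C)$, and a triple with $E_1,E_2\in\Pd_\mu(\phi)$ is semistable of phase $\phi$. A morphism of sheaves respects their HN filtrations, indexed by phase. So every triple has an HN filtration whose factors are of this kind. These factors satisfy $|Z(E)|=|Z_\mu(E_1)|+|Z_\mu(E_2)|$. We obtain a stability condition, and it lies in the given fibre.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\sigma=(Z,\Pd)\in U_1$ satisfy $f_2-f_1\geq\eta>0$. Then every stability condition $\sigma'=(Z',\Pd')$ with $d(\Pd,\Pd')<\eta/2$ lies in $U_1$, and $|f_n'-f_n|\leq d(\Pd,\Pd')$ for $n=1,2$. In particular, $U_1$ is open and $\res$ is continuous.
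\end{lemma}

\begin{proof}
Let $M\neq0$ be a sheaf. Let $M^+$ and $M^-$ be its first and last HN factors for slope stability, of phases $r^+$ and $r^-$. By \eqref{eq:hom} there are nonzero maps $e_0M\to e_1M^-$ and $e_2M^+\to e_3M$. Hence, for $\sigma$,
\begin{align*}
\phi^-(e_0M)&\leq f_1(r^-)\leq f_2(r^-)-\eta\leq\phi^+(e_2M)-\eta,\\
\phi^-(e_1M)&\leq f_1(r^+)\leq f_2(r^+)-\eta\leq\phi^+(e_3M)-\eta.
\end{align*}
Passing to $\sigma'$ changes each $\phi^\pm$ by less than $\eta/2$. So $\Sigma_1$ and $\Sigma_2$ are empty for $\sigma'$, which therefore restricts to $\cC_1$ and $\cC_2$. We have $|f'_n(t)-f_n(t)|\leq d(\Pd,\Pd')$ whenever $\Pd_\mu(t)\neq0$, and so for all $t$ by density. It follows that $f_1'<f_2'$.
\end{proof}

\begin{proposition}\label{prop:chart}
The map $\res\colon U_1\to\Omega$ is a homeomorphism.
\end{proposition}

\begin{proof}
For $\gamma=((T_1,f_1),(T_2,f_2))\in\Omega$ put $Z_\gamma(E)=T_1Z_\mu(E_1)-T_2Z_\mu(E_2)$. The map $\gamma\mapsto Z_\gamma$ is a local homeomorphism to $\Hom(\N(\T_C),\Co)$, and $\sigma\in U_1$ has central charge $Z_{\res(\sigma)}$. By Theorem \ref{thm:deform} and Lemma \ref{lem:open}, $\res$ is a local homeomorphism. Since $\Omega$ is connected and one fibre is a single point, it suffices to show that the cardinality of the fibres is locally constant.

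By Proposition \ref{prop:support}, each point of $\Omega$ has a neighbourhood $V$ for which there are $\eta,c>0$ such that $f_2-f_1\geq\eta$ on $V$ and all elements of $\res^{-1}(V)$ have support constant $c$. Fix $0<\epsilon<\min(\eta/2,1/8)$. Shrink $V$ so that
\[
\|Z_{\gamma'}-Z_\gamma\|<c\sin(\pi\epsilon)\quad\text{and}\quad|f_n'-f_n|<1\quad(n=1,2)\qquad\text{for all }\gamma,\gamma'\in V.
\]
Let $\gamma,\gamma'\in V$ and $\sigma=(Z_\gamma,\Pd)\in\res^{-1}(\gamma)$. By Theorem \ref{thm:deform} there is a unique $\sigma'=(Z_{\gamma'},\Pd')$ with $d(\Pd,\Pd')<\epsilon$. By Lemma \ref{lem:open} it lies in $U_1$. The points $\res(\sigma')$ and $\gamma'$ have the same linear maps, so their functions differ by even integers. They also differ by less than $1+\epsilon$. Hence $\res(\sigma')=\gamma'$. Exchanging $\gamma$ and $\gamma'$ and using uniqueness, we see that $\sigma\mapsto\sigma'$ is a bijection between the two fibres.
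\end{proof}

\begin{theorem}\label{thm:main}
For every curve $C$ of genus $g\geq1$, the space $\Stab(\T_C)=S_{12}\cup S_{23}\cup S_{31}$ is a nonempty connected complex manifold of dimension $4$. Moreover, it is contractible, and every locally finite numerical pre-stability condition on $\T_C$ has the support property.
\end{theorem}

\begin{proof}
The last assertion is Corollary \ref{cor:support}. With Theorem \ref{thm:cover} it gives $\Stab(\T_C)=U_1\cup U_2\cup U_3$. By Corollary \ref{cor:stable} and the action of $R$, we have $U_1\subseteq S_{12}$, $U_2\subseteq S_{23}$ and $U_3\subseteq S_{31}$.

By Lemmas \ref{lem:omega} and \ref{lem:open}, Proposition \ref{prop:chart} and the action of $R$, each $U_n$ is open and homeomorphic to $\R^8$. By Theorem \ref{thm:cover}, any two of them, and hence all three, meet in $\res^{-1}(\Omega')\cong\R^8$. So $\Stab(\T_C)$ is nonempty and connected. It is a complex manifold of dimension $\rk\N(\T_C)=4$ by Theorem \ref{thm:deform}.

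Finally, a metrisable space with an open cover whose nonempty finite intersections are contractible is homotopy equivalent to the nerve of the cover \cite[Corollary 4G.3]{Ha}. Here the nerve is a $2$-simplex.
\end{proof}

\begin{thebibliography}{MRR}

\bibitem[BM]{BM} A.~Bayer and E.~Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. \textbf{160} (2011), 263--322.

\bibitem[BMS]{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016), 869--933.

\bibitem[BG]{BG} S.~B.~Bradlow and O.~Garc\'ia-Prada, \emph{Stable triples, equivariant bundles and dimensional reduction}, Math. Ann. \textbf{304} (1996), 225--252.

\bibitem[Br]{Br07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

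\bibitem[BQS]{BQS} T.~Bridgeland, Y.~Qiu and T.~Sutherland, \emph{Stability conditions and the $A_2$ quiver}, Adv. Math. \textbf{365} (2020), 107049.

\bibitem[BR]{BR} D.~Bunnett and A.~Rinc\'on-Hidalgo, \emph{Moduli of Bridgeland semistable holomorphic triples}, arXiv:2102.04995 (the version with Appendix A).

\bibitem[CP]{CP} J.~Collins and A.~Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. \textbf{14} (2010), 563--607.

\bibitem[DV]{DV} U.~Dutta and N.~Vilches, \emph{Contractibility of stability manifolds of surfaces fibered over curves of positive genus}, arXiv:2612.23461.

\bibitem[EH]{EH} C.~Evangelatos and F.~Haiden, \emph{Gluing abelian categories and stability conditions}, arXiv:2608.21201.

\bibitem[GP]{GP} O.~Garc\'ia-Prada, \emph{Dimensional reduction of stable bundles, vortices and stable pairs}, Internat. J. Math. \textbf{5} (1994), 1--52.

\bibitem[GKR]{GKR} A.~L.~Gorodentsev, S.~A.~Kuleshov and A.~N.~Rudakov, \emph{t-stabilities and t-structures on triangulated categories}, Izv. Math. \textbf{68} (2004), 749--781.

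\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Ka]{Ka} K.~Kawatani, \emph{Stability conditions on morphisms in a category}, arXiv:1905.05470.

\bibitem[Ma]{Ma} E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. \textbf{14} (2007), 657--672.

\bibitem[MRR]{MRR} E.~Mart\'inez-Romero, A.~Rinc\'on-Hidalgo and A.~R\"uffer, \emph{Bridgeland stability conditions on the category of holomorphic triples over curves}, arXiv:1905.04240.

\end{thebibliography}

\end{document}
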